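\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\title[Irreducibility of Local Algebras for Causal Fermion Systems]
{A Short Proof of Irreducibility for the \\ Local Algebras of the Dirac Sea Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Hm}{\mathscr{H}_m^-}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\gR}{\mathfrak{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\begin{abstract}
The causal fermion system of the regularized Dirac sea in Minkowski space is considered.
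A short and self-contained proof is given of the theorem of Finster and Oppio that the
spacetime point operators of an open set, or of a surface of constant time, are irreducible.
It is based on the observation that one such operator and its three spatial derivatives,
compressed to a single spin space, give the four Dirac matrices.
The theorem is extended to arbitrarily small pieces of spacelike hypersurfaces.
A short proof is also given for the unregularized local algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the theory of causal fermion systems, the points of spacetime are operators of finite
rank on a Hilbert space (see the textbook~\cite{cfs}). For the Minkowski vacuum, this Hilbert
space is the space~$\Hm$ of Dirac solutions of negative energy. After fixing a regularization
length~$\varepsilon>0$, a point~$x\in\R^{1,3}$ is represented by its \emph{local correlation
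operator}~$F^\varepsilon(x)$ (a detailed account is given in~\cite{oppio}).
Every region~$\Sigma\subset\R^{1,3}$ thus comes with a set of operators,
\[ \X^\varepsilon_\Sigma := \{ F^\varepsilon(x) \:|\: x\in\Sigma \} \subset \Lin(\Hm) \:. \]

The algebras generated by these sets were introduced by Finster and Oppio~\cite{FO}.
Their main theorem~\cite[Theorem~4.4]{FO} states that, if~$\Sigma$ is a non-empty open set
or a Cauchy surface~$\{t=\text{const}\}$, then the commutant is trivial,
\begin{equation}\label{main}
(\X^\varepsilon_\Sigma)' = \C\,\bI \:.
\end{equation}
The time slice axiom and the irreducibility of the regularized local algebras follow from it.
The only earlier proof known to us is the one in~\cite[Appendix~B]{FO}. There, a selfadjoint
element of the commutant is turned into a family of matrices, one for each point of~$\Sigma$,
which are intertwined by the kernel of the fermionic projector. An analysis of the components
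of this kernel shows that the family is locally constant, then constant, and finally scalar.
To return to the Hilbert space, one needs that the spin spaces span a dense subspace.
This is deduced from a strong form of Hegerfeldt's theorem~\cite{hegerfeldt, beck} for open
sets, and from the Cauchy problem for surfaces.

Our aim is to prove~\eqref{main} by a computation at a single point (see Theorem~\ref{thmmain}).
Suppose that~$0\in\Sigma$ and that~$Q$ lies in the commutant. The argument has two parts:
\begin{itemize}
\item[(i)] The operator~$Q$ also commutes with the spatial derivatives of~$F^\varepsilon$ at
the origin. Compressed to the image of~$F^\varepsilon(0)$, these derivatives are non-zero
multiples of~$\gamma^1,\gamma^2,\gamma^3$, while~$F^\varepsilon(0)$ supplies~$\gamma^0$.
Hence~$Q$ is a scalar~$\lambda$ on this four-dimensional space.
\item[(ii)] By one line of algebra, all regularized wave functions in the image of~$Q-\lambda$
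vanish on a small spatial ball. Since they are real analytic, $Q=\lambda$.
\end{itemize}
No family of matrices, reduction to selfadjoint operators or version of Hegerfeldt's theorem is
needed, and open sets and surfaces are treated at once. The argument even applies to any piece
of a spacelike hypersurface (see Proposition~\ref{prpcurved}).

Two ingredients are shared with~\cite[Appendix~B]{FO}: the irreducibility of the Dirac matrices
and the inequalities~\eqref{abc} for three momentum integrals. The idea of extracting a Clifford
structure from the spacetime operators near a given point appears, for a different purpose, in
the work of Finster and Kamran~\cite[Section~6]{FK}.

We also reprove the companion result~\cite[Theorem~5.10]{FO} on the unregularized algebras
(see Theorem~\ref{thmunreg}). Here we keep the strategy of~\cite[Appendix~C]{FO}, which is to
write~$Q$ locally as a multiplication operator and to use the Dirac equation.
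What is shortened is the analysis of the multiplier, for which a high-energy limit and a parity
argument suffice. The unique continuation needed in this case is proved by the classical
method of analytic continuation in time (cf.~\cite{RS, masuda}).
The light cone estimates of~\cite{FO} are a separate matter and are not discussed.

Section~\ref{secprelim} fixes the setting. Section~\ref{secreg} contains the complete proof
of~\eqref{main} and its consequences. The unregularized algebras are treated in
Section~\ref{secunreg}, and Section~\ref{secoutlook} has a few closing remarks.
The extension to curved hypersurfaces is proved in Appendix~\ref{appcurved}.

\section{Preliminaries}\label{secprelim}

\subsection{Dirac Solutions of Negative Energy}
We write~$x=(t,\V{x})\in\R^{1,3}$ and fix a mass~$m>0$. The index~$j$ always runs over~$1,2,3$.
The Dirac matrices are taken in the Dirac representation, so that~$\gamma^0$ and
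$\alpha^j:=\gamma^0\gamma^j$ are four mutually anti-commuting Hermitian matrices with square one.
We use the standard fact that a $4\times4$-matrix commuting with~$\gamma^0,\ldots,\gamma^3$ is
scalar. The space~$\C^4$ carries its \emph{positive} scalar product, and a star always denotes
the Hilbert space adjoint. The Dirac equation takes the form
\begin{equation}\label{dirac}
Du = m\gamma^0 u \qquad\text{with}\qquad D := i\partial_t + i\sum\nolimits_j \alpha^j\partial_j \:.
\end{equation}
For~$\V{k}\in\R^3$ we set
\[ \omega := \sqrt{\V{k}^2+m^2}\:,\qquad h := \sum\nolimits_j k^j\alpha^j + m\gamma^0\:,\qquad
p := \frac12\Big(1-\frac{h}{\omega}\Big) \]
and~$e_{\V{k}}(x) := e^{i(\omega t+\V{k}\cdot\V{x})}$.
As~$h^2=\omega^2$, the matrix~$p=p(\V{k})$ is an orthogonal projection with~$hp=-\omega p$.
The Hilbert space~$\Hm$ consists of the distributional solutions
\begin{equation}\label{fourier}
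u(x) = \int \frac{d^3\V{k}}{(2\pi)^{3/2}}\: e_{\V{k}}(x)\,\hat u(\V{k})
\qquad\text{with}\qquad \hat u = p\,\hat u\in L^2(\R^3,\C^4)\:,
\end{equation}
where the integral is an $L^2$-Fourier transform at each time. Its norm is
$\|u\|=\|\hat u\|_{L^2}=\|u(t,\cdot)\|_{L^2}$. The translations
$(\mathrm{U}_y u)(x):=u(x+y)$ are unitary on~$\Hm$.

\subsection{The Local Correlation Operators}
Let~$\varepsilon>0$. The regularization operator~$\gR_\varepsilon\in\Lin(\Hm)$
multiplies~$\hat u$ by~$e^{-\varepsilon\omega}$. Evaluating the result at~$x$ gives the mapping
\[ \Psi_x:\Hm\to\C^4\:,\qquad \Psi_x u := (\gR_\varepsilon u)(x)
= \int \frac{d^3\V{k}}{(2\pi)^{3/2}}\: e^{-\varepsilon\omega}\,e_{\V{k}}(x)\,\hat u(\V{k}) \:. \]
Since~$\omega^n e^{-\varepsilon\omega}\in L^2(\R^3)$ for all~$n\ge0$, this mapping is bounded and
depends smoothly on~$x$ in the operator norm. The local correlation operator is defined by
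$\la u|F^\varepsilon(x)v\ra=-(\gR_\varepsilon u)(x)^*\,\gamma^0\,(\gR_\varepsilon v)(x)$.
Equivalently (cf.~\cite[Chapter~1]{cfs}),
\begin{equation}\label{Fdef}
F^\varepsilon(x) = -\Psi_x^*\,\gamma^0\,\Psi_x \:.
\end{equation}
Clearly~$F^\varepsilon(x+y)=\mathrm{U}_y^*F^\varepsilon(x)\mathrm{U}_y$, so that we are free to
choose the origin. For~$\chi\in\C^4$, the vector~$u=\Psi_0^*\chi$ is given by
$\hat u=(2\pi)^{-3/2}e^{-\varepsilon\omega}p\,\chi$. Therefore,
\begin{equation}\label{kernel}
\Psi_x\Psi_0^* = \int e_{\V{k}}(x)\Big(1-\frac{h}{\omega}\Big)\,d\nu
\qquad\text{with}\qquad d\nu := \frac{e^{-2\varepsilon\omega}}{2\,(2\pi)^3}\,d^3\V{k}\:.
\end{equation}

\begin{Lemma}\label{lemmaanalytic}
For every~$u\in\Hm$, the function~$\V{x}\mapsto\Psi_{(0,\V{x})}u$ is real analytic on~$\R^3$.
If it vanishes on an open ball, then~$u=0$.
\end{Lemma}
\begin{proof}
For~$\V{x}\in\C^3$ with~$|\mathrm{Im}\,\V{x}|<\varepsilon/2$, the integrand
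$e^{-\varepsilon\omega}e^{i\V{k}\cdot\V{x}}\hat u$ is dominated by the integrable function
$e^{-\varepsilon\omega/2}|\hat u|$. Hence the integral is holomorphic there.
If it vanishes on a ball of~$\R^3$, it vanishes on all of~$\R^3$, and Fourier inversion
gives~$e^{-\varepsilon\omega}\hat u=0$.
\end{proof}

\section{Irreducibility of the Regularized Local Algebras}\label{secreg}

\subsection{The Dirac Matrices in a Single Spin Space}
The only quantities which enter are the integrals
\[ a:=\int d\nu\:,\qquad b:=\int\frac{m}{\omega}\,d\nu\:,\qquad
c:=\int\frac{(k^j)^2}{\omega}\,d\nu \:. \]
The last one does not depend on~$j$. As~$\omega>m$ for~$\V{k}\neq0$, we have
\begin{equation}\label{abc}
a>b>0 \qquad\text{and}\qquad c>0\:.
\end{equation}

\begin{Lemma}\label{lemmagamma}
There are an isometry~$J:\C^4\to\Hm$ and a number~$\kappa\neq0$ such that
\[ F^\varepsilon(0) = J\,(b-a\gamma^0)\,J^* \qquad\text{and}\qquad
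J^*\,\partial_jF^\varepsilon(0)\,J = \kappa\,\gamma^j \quad (j=1,2,3)\:. \]
\end{Lemma}
\begin{proof}
We write~$\Psi$ and~$\partial_j\Psi$ for the values at the origin.
Evaluating~\eqref{kernel} and its derivatives at~$x=0$, all terms which are odd in a component
of~$\V{k}$ drop out. This leaves
\[ G:=\Psi\Psi^* = a-b\gamma^0 \qquad\text{and}\qquad (\partial_j\Psi)\,\Psi^* = -ic\,\alpha^j \:. \]
The matrix~$G$ is positive definite by~\eqref{abc}. Hence~$J:=\Psi^*G^{-1/2}$ is an isometry,
and~\eqref{Fdef} becomes~$F^\varepsilon(0)=-J\,\gamma^0G\,J^*=J(b-a\gamma^0)J^*$.
Next, the product rule gives
\begin{align*}
\Psi\,\partial_jF^\varepsilon(0)\,\Psi^*
&= -\Psi(\partial_j\Psi)^*\,\gamma^0G - G\gamma^0\,(\partial_j\Psi)\Psi^* \\
&= ic\,\big[a\gamma^0-b,\,\alpha^j\big] = 2iac\,\gamma^j \:.
\end{align*}
We multiply by~$G^{-1/2}$ from both sides. The matrix~$\gamma^j$ exchanges the two eigenspaces
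of~$\gamma^0$, on which~$G$ equals~$a-b$ and~$a+b$. The claim follows
with~$\kappa=2iac/\sqrt{a^2-b^2}$.
\end{proof}

\subsection{The Spacetime Point Operators and the Time Slice Axiom}
The following theorem contains~\cite[Theorem~4.4]{FO}.

\begin{Thm}\label{thmmain}
Let~$\varepsilon>0$, and suppose that~$\Sigma\subset\R^{1,3}$ contains a set~$\{t_0\}\times B$,
where~$B\subset\R^3$ is an open ball. Then~$(\X^\varepsilon_\Sigma)'=\C\,\bI$.
In particular, this holds for every non-empty open set and for every Cauchy
surface~$\{t=\mathrm{const}\}$.
\end{Thm}
\begin{proof}
We may assume that~$t_0=0$ and~$0\in B$. Let~$Q\in(\X^\varepsilon_\Sigma)'$.

\Step{1}{There is~$\lambda\in\C$ with~$\Psi_0\,(Q-\lambda)=0$.}
The matrix~$b-a\gamma^0$ is invertible. By Lemma~\ref{lemmagamma}, $JJ^*$ is therefore the
orthogonal projection onto the image of the selfadjoint operator~$F^\varepsilon(0)$, and so
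it commutes with~$Q$. For the matrix~$q:=J^*QJ$ this means that
\[ QJ=Jq \qquad\text{and}\qquad J^*Q=qJ^* \:. \]
Consequently, $q$ commutes with~$J^*TJ$ whenever~$Q$ commutes with~$T$.
This applies to~$T=F^\varepsilon(0)$ and, differentiating
$[Q,F^\varepsilon(0,\V{x})]=0$, to~$T=\partial_jF^\varepsilon(0)$.
By Lemma~\ref{lemmagamma}, $q$ commutes with all four Dirac matrices and is thus a
scalar~$\lambda$. Since~$\Psi_0=G^{1/2}J^*$, the claim follows.

\Step{2}{$Q=\lambda$.}
For every~$x\in\Sigma$,
\begin{equation}\label{spread}
0 = \Psi_0\,(Q-\lambda)\,F^\varepsilon(x) = \Psi_0\,F^\varepsilon(x)\,(Q-\lambda)
= -(\Psi_0\Psi_x^*)\,\gamma^0\,\Psi_x\,(Q-\lambda) \:.
\end{equation}
The matrix~$\Psi_0\Psi_x^*$ equals~$G$ at~$x=0$, so it is invertible nearby.
Hence~$\Psi_{(0,\V{x})}(Q-\lambda)u=0$ for all small~$\V{x}$ and all~$u\in\Hm$.
Lemma~\ref{lemmaanalytic} gives~$(Q-\lambda)u=0$.
\end{proof}

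This completes the proof of~\eqref{main}. We now record its consequences.
For a non-empty open set~$\Omega\subset\R^{1,3}$, the \emph{regularized local
algebra}~$\A^\varepsilon_\Omega$ is the $^*$-algebra generated by the operators
\[ A^\varepsilon_f := \int f(x)\,F^\varepsilon(x)\,d^4x\:,\qquad f\in C^\infty_0(\Omega,\C)\:. \]
As in~\cite{FO}, no unit is adjoined when generating an algebra.

\begin{Corollary}\label{cordense}
The algebra~$\A^\varepsilon_\Omega$ has trivial commutant and is strongly dense in~$\Lin(\Hm)$.
The same is true for the $^*$-algebra generated by~$\X^\varepsilon_\Sigma$,
with~$\Sigma$ as in Theorem~\ref{thmmain}.
\end{Corollary}
\begin{proof}
If~$Q$ commutes with all~$A^\varepsilon_f$, then the continuous function~$[Q,F^\varepsilon(x)]$
vanishes on~$\Omega$. Thus both commutants are trivial by Theorem~\ref{thmmain}.
For either algebra, the projection onto the common kernel of its elements lies in the commutant
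and is not the identity, so it is zero. By von Neumann's bicommutant theorem (see~\cite{dixmier}),
a $^*$-algebra with trivial common kernel is strongly dense in its bicommutant.
\end{proof}

For a Cauchy surface, this is the \emph{time slice axiom} of~\cite[Section~4.1]{FO}.
The surface may in fact be curved, as is shown in Appendix~\ref{appcurved}:

\begin{Prp}\label{prpcurved}
If~$\Sigma$ contains a non-empty spacelike $C^1$-hypersurface,
then~$(\X^\varepsilon_\Sigma)'=\C\,\bI$.
\end{Prp}

\section{Irreducibility of the Unregularized Local Algebras}\label{secunreg}

\subsection{The Smeared Operators and Unique Continuation}
For~$f\in C^\infty_0(\R^{1,3},\C)$, the operator~$A^\circ_f\in\Lin(\Hm)$ is defined by
\[ \la u|A^\circ_f\,v\ra = -\int f(x)\,u(x)^*\gamma^0v(x)\,d^4x \:. \]
This form is bounded, because~$\|u(t,\cdot)\|_{L^2}=\|u\|$ for all~$t$.
The \emph{unregularized local algebra}~$\A^\circ_\Omega$ is generated by the~$A^\circ_f$
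with~$f\in C^\infty_0(\Omega,\C)$. It satisfies
$\A^\circ_{\Omega+y}=\mathrm{U}_y^*\A^\circ_\Omega\mathrm{U}_y$.
The role of Lemma~\ref{lemmaanalytic} is taken by the following known statement.

\begin{Lemma}\label{lemmaucp}
If~$u\in\Hm$ vanishes almost everywhere near the origin of~$\R^{1,3}$, then~$u=0$.
\end{Lemma}
\begin{proof}
Let~$u$ vanish on~$I\times B$ for an open interval~$I$ and an open ball~$B$.
As~$\omega>0$, formula~\eqref{fourier} extends~$t\mapsto u(t,\cdot)|_B\in L^2(B,\C^4)$ to a
function which is continuous for~$\mathrm{Im}\,t\ge0$ and holomorphic for~$\mathrm{Im}\,t>0$.
It is zero on~$I$, hence everywhere by the Schwarz reflection principle.
Its value at~$t=i\varepsilon$ is~$\V{x}\mapsto\Psi_{(0,\V{x})}u$, so that
Lemma~\ref{lemmaanalytic} applies.
\end{proof}

\subsection{The Commutant}
We can now prove~\cite[Theorem~5.10]{FO}.

\begin{Thm}\label{thmunreg}
For every non-empty open set~$\Omega\subset\R^{1,3}$, we have~$(\A^\circ_\Omega)'=\C\,\bI$.
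\end{Thm}
\begin{proof}
We may assume that~$0\in\Omega$. Let~$Q\in(\A^\circ_\Omega)'$.

\Step{1}{Near the origin, $Q$ is a multiplication operator.}
Fix any~$\varepsilon>0$. The columns~$u_1,\ldots,u_4$ of the smooth matrix function
$W(x):=\Psi_x\Psi_0^*$ belong to~$\Hm$. Since~$W(0)=G$, this matrix is invertible on the closure
of an open ball~$U\subset\Omega$ around the origin.
Let~$\tilde W$ be the matrix function with columns~$Q^*u_\mu$. For~$v\in\Hm$, the identities
$\la u_\mu|A^\circ_fQv\ra=\la Q^*u_\mu|A^\circ_fv\ra$ for all~$f\in C^\infty_0(U,\C)$ state that
$W^*\gamma^0\,Qv=\tilde W^*\gamma^0v$ almost everywhere on~$U$. Thus
\begin{equation}\label{mult}
Qv = Mv \ \text{ a.e.\ on~$U$}\:,\qquad
M:=(W^*\gamma^0)^{-1}\,\tilde W^*\gamma^0\in L^2(U,\C^{4\times4})\:.
\end{equation}

\Step{2}{For every~$\V{k}\in\R^3$, in the sense of distributions on~$U$,}
\begin{equation}\label{Meq}
\big(DM-[h(\V{k}),M]\big)\,p(\V{k}) = 0\:.
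\end{equation}
Let~$\chi\in\C^4$. The average~$v_n$ of the plane waves~$e_{\V{q}}\,p(\V{q})\chi$ over the ball
$|\V{q}-\V{k}|<1/n$ lies in~$\Hm$ and tends to~$e_{\V{k}}\,p(\V{k})\chi$ uniformly on~$U$.
By~\eqref{mult}, each~$Mv_n$ solves~\eqref{dirac} on~$U$. Hence so does the
$L^2$-limit~$e_{\V{k}}\,Mp(\V{k})\chi$. By the product rule, this means that
$(DM)\,p=(h+\omega)Mp$. Inserting~$\omega p=-hp$ gives~\eqref{Meq}.

\Step{3}{$M$ is a constant scalar.}
Choose~$\V{k}$ as~$\pm r$ times the $j^{\text{th}}$ unit vector and let~$r\to\infty$. Then
\[ h/r\to\pm\alpha^j \qquad\text{and}\qquad p\to\tfrac12\,(1\mp\alpha^j)\:, \]
and the two limits of~$p$ add up to the identity. Dividing~\eqref{Meq} by~$r$, we thus
obtain~$[\alpha^j,M]=0$ for~$j=1,2,3$. The first factor in~\eqref{Meq} is now independent
of~$\V{k}$, and taking the same two limits without dividing by~$r$ yields
\[ DM = m\,[\gamma^0,M] \:. \]
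The invertible matrix~$\Gamma:=\alpha^1\alpha^2\alpha^3$ commutes with every~$\alpha^j$ and
with~$M$, and it anti-commutes with~$\gamma^0$. So it commutes with the left side of this
equation and anti-commutes with the right side. Therefore, both sides vanish.
As~$m>0$, it follows that~$M$ commutes with all Dirac matrices, i.e.\ $M$ is a scalar function.
Since~$1,\alpha^1,\alpha^2,\alpha^3$ are linearly independent, the equation~$DM=0$ then says
that all its partial derivatives vanish. Hence~$M$ is a constant~$\lambda$ on~$U$.

\smallskip
By~\eqref{mult} and Lemma~\ref{lemmaucp}, $(Q-\lambda)v=0$ for all~$v\in\Hm$.
\end{proof}

As in Corollary~\ref{cordense}, it follows that~$\A^\circ_\Omega$ is strongly dense in~$\Lin(\Hm)$.

\section{Conclusions and Outlook}\label{secoutlook}
The irreducibility of the spacetime point operators comes from two separate facts.
The first-order behavior of~$F^\varepsilon$ at one point generates all linear operators on the
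spin space at that point, and regularized wave functions are determined by their values on a small ball.
Apart from the choice of the origin, the homogeneity of Minkowski space served only to verify these
two facts in Lemmas~\ref{lemmaanalytic} and~\ref{lemmagamma}. It would be interesting to know
for which regularizations they persist in curved spacetimes or in external fields.

\appendix
\section{Proof of Irreducibility for Spacelike Hypersurfaces}\label{appcurved}

\begin{proof}[Proof of Proposition~\ref{prpcurved}]
After a translation, $\Sigma$ contains the graph~$t=\tau(\V{x})$ of a $C^1$-function on a ball
around the origin, with~$\tau(0)=0$ and~$|\nabla\tau|<1$.
Any~$Q\in(\X^\varepsilon_\Sigma)'$ commutes with the tangential derivatives
\[ T_j := \partial_jF^\varepsilon(0)+\partial_j\tau(0)\;\partial_tF^\varepsilon(0)\:. \]
By~\eqref{kernel}, $(\partial_t\Psi)\Psi^*=iN$, where the Hermitian matrix
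$N:=\int(\omega-m\gamma^0)\,d\nu$ commutes with~$\gamma^0$ and~$G$. Hence
\[ \Psi\,\partial_tF^\varepsilon(0)\,\Psi^* = iN\gamma^0G-iG\gamma^0N=0\:, \]
so that~$J^*T_jJ=\kappa\gamma^j$. Step~1 in the proof of Theorem~\ref{thmmain} and
equation~\eqref{spread} therefore apply as before. They give~$\lambda\in\C$ such that,
for every~$u\in\Hm$, the smooth solution~$w:=\gR_\varepsilon(Q-\lambda)u$ vanishes on a
neighborhood~$\Sigma_0$ of the origin in the graph.

Differentiating along~$\Sigma_0$ gives~$\partial_jw=-(\partial_j\tau)\,\partial_tw$ there,
and~\eqref{dirac} becomes
\[ \Big(1-\sum\nolimits_j(\partial_j\tau)\,\alpha^j\Big)\,\partial_tw=0
\qquad\text{on~$\Sigma_0$}\:. \]
The matrix on the left has the eigenvalues~$1\pm|\nabla\tau|\neq0$. Thus all first derivatives
of~$w$ vanish on~$\Sigma_0$. These derivatives are again smooth solutions, so by induction~$w$
vanishes to infinite order at the origin. By Lemma~\ref{lemmaanalytic}, the real analytic
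function~$w(0,\cdot)$ is zero, and~$(Q-\lambda)u=0$.
\end{proof}

\end{document}
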